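\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Continuous functions on Hilbert balls]{Continuous functions on Hilbert balls of arbitrary uncountable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B26, 46E15, 46B03}
\keywords{Hilbert ball; Miljutin's theorem; zero-dimensional compact space; extension operator; Ramsey's theorem}

\begin{abstract}
We prove that if $B_H$ is the unit ball of any nonseparable Hilbert space, in its weak topology, then $C(B_H)$ is not isomorphic to $C(L)$ for any zero-dimensional compact space $L$.
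\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the isomorphic type of the Banach space of weakly continuous functions on the unit ball of a nonseparable Hilbert space. All Banach spaces below are real.

By Miljutin's theorem \cite{Mi66}, for every metrizable compact space $K$ there is a zero-dimensional compact space $L$ such that $C(K)$ is isomorphic to $C(L)$. Metrizability cannot be omitted. The first counterexample is due to Koszmider \cite{Ko04}, and others were found by Plebanek \cite{Pl04} and by Avil\'es and Koszmider \cite{AK13}. Under an additional set-theoretic assumption, there is also a Corson compact counterexample \cite{Pl20}. All these spaces come from special constructions.

Consider now a nonseparable Hilbert space $H$ and its unit ball $B_H$ with the weak topology; see \cite{Av07,Av26,AK10} for the topological properties of this compact space. Argyros and Arvanitakis \cite{AA02} obtained partial extensions of Miljutin's theorem to Eberlein compacta, a class that includes $B_H$. Avil\'es and Marciszewski \cite[Problem 1.4]{AM15} asked whether $C(B_H)$ is isomorphic to $C(L)$ for some zero-dimensional $L$. With this question in mind, they proved that there is no extension operator from a ball of $H$ to a larger concentric ball. We answer the question for every uncountable density, in ZFC.

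\begin{thm}\label{main}
If $H$ is a nonseparable Hilbert space and $L$ is a zero-dimensional compact space, then $C(B_H)$ is not isomorphic to $C(L)$.
\end{thm}

We shall work with the compact space
$$B(\Gamma)=\Big\{x\in\mathbb R^\Gamma:\ \norm{x}=\sum_{\gamma\in\Gamma}\abs{x_\gamma}\le 1\Big\}$$
in the product topology. Squaring the coordinates while keeping their signs is a homeomorphism of the ball of $\ell_2(\Gamma)$ onto $B(\Gamma)$. A L\"owenheim--Skolem argument reduces Theorem~\ref{main} to the following case.

\begin{thm}\label{mainomega}
There is no zero-dimensional compact space $L$ such that $C(L)$ is isomorphic to $C(B(\omega_1))$.
\end{thm}

The smallest density is thus the strongest case, and it has a difficulty of its own. On a set of size at least $\aleph_\omega$, every map from finite sets to finite sets has arbitrarily large finite free sets, and on these an operator can be put in a canonical form. On $\omega_1$ there need not be a free set of size three. Operators can take advantage of this, as the computations of norms of extension operators in \cite{AM15} show.

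Our starting point is the argument by which Avil\'es, Plebanek and Rodr\'iguez Abell\'an \cite{APR18} proved the $\sigma$-bounded chain condition for free Banach lattices; a related argument for groups goes back to Tkachenko \cite{Tk83}. A weak neighbourhood involves only finitely many functionals. Hence Ramsey's theorem selects points for which $x_i-x_j+x_k$ lies in prescribed neighbourhoods of both $x_i$ and $x_k$, and this combination stays in the ball if there is enough room. Lemmas \ref{tree} and \ref{room} give a version of this amalgamation that uses almost all the available room and tolerates signed measures. Roughly, they say that an operator cannot decrease the number of small increments that a point can still absorb. On the other hand, a clopen set allows us to shorten one increment, pass to $L$ and return with the effect of that increment restored. This gains room, which is impossible at a nearly optimal point.

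We also borrow the selection in reverse order from \cite[Section 2]{AM15}, and the use of atoms and of semicontinuity of norms in the study of isomorphisms from Plebanek \cite{Pl15}.

\section{The proof}

We write $B=B(\omega_1)$, and $x|F$ for the restriction of $x$ to a set $F$ of coordinates. We need the completeness theorem for $\omega$-logic with the quantifier $Q$; see \cite{Ke70} and \cite{Ka85}. A model of an $\mathcal L(Q)$-theory is \emph{standard} if $Q$ is interpreted as ``there exist uncountably many''.

\begin{thm}[Keisler]\label{keisler}
Let $\Sigma$ be a complete $\mathcal L(Q)$-theory in a countable language that has a predicate $\omega$ and a constant for each natural number. Suppose that every finite part of $\Sigma$ has a standard model, and that whenever $\Sigma$ contains $(\exists v\in\omega)\,\varphi(v)$ it contains $\varphi(n)$ for some natural number $n$. Then $\Sigma$ has a standard model in which every element of $\omega$ is named by one of those constants.
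\end{thm}

Our first lemma is combinatorial. A rooted tree is \emph{full of height $n$} if all its branches have $n$ nodes, not counting the root, and the root and all nonterminal nodes have uncountably many immediate successors. A \emph{path} is an initial segment of a branch, possibly empty. Induction on $n$ gives a pigeonhole principle: if the branches are coloured with countably many colours, then all branches of some full subtree of height $n$ have the same colour. For finite sets $S\sub S'$ and a signed measure $\sigma$ on the power set of $S'$, we denote by $\pi_S\sigma$ its image under $A\mapsto A\cap S$.

\begin{lem}\label{tree}
For every $0<\eps<1$ there is $n$ such that the following holds for all sufficiently large $m$. Suppose that to each set $S$ of at most $m$ nodes of a full tree of height $n$ we assign a signed measure $\sigma_S$ on the power set of $S$, with $\norm{\sigma_S}\le1$, so that
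\begin{enumerate}[(i)]
\item for every $S$ and $\tau>0$ there is a finite set $F(S)$ such that $\norm{\pi_S\sigma_{S'}-\sigma_S}\le\tau$ whenever $S\sub S'$, $\abs{S'}\le m$ and $S'\setminus S$ misses $F(S)$;
\item $\sigma_P(\{P\})>\eps$ for every path $P$.
\end{enumerate}
Then $\sigma_S(\{A\})\neq0$ for some $A\sub S$ with $\abs{A}\ge(1-\eps)m$.
\end{lem}

\begin{proof}
Fix an integer $K\ge 8/\eps^2$ and put $q=K^2$, $\tau=1/q$ and $n=q^{K+1}$. Let $m\ge2(n+K)/\eps$ and $d=\lfloor(m-n)/K\rfloor$. The sets $F(S)$ are taken for this $\tau$.

We consider triples $(S,P,\cT)$, where $P\sub S$ is a path and $\cT$ is a full subtree rooted at the end of $P$, with no nodes in $S$. Call such a triple \emph{pure} if every path $R$ of $\cT$ misses $F(S)$ and satisfies
\begin{equation}\label{pure}
\abs{\sigma_{S\cup R}}\big(\{A: P\sub A,\ R\not\sub A\}\big)\le2\tau .
\end{equation}
All sets $S$ used below consist of a path and at most $Kd$ further nodes, so they have at most $m$ elements.
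\medskip

\noindent{\sc Claim.} If $\cT$ has height $qh$, then there are a path $R_0$ of $\cT$ and a full subtree $\cT'$ of $\cT$ of height $h$, rooted at the end of $P\cup R_0$, such that $(S\cup R_0,P\cup R_0,\cT')$ is pure.
\medskip

Removing finitely many immediate successors of each node, we may assume that for every path $R$ of $\cT$ the nodes above $R$ lie outside $F(S\cup R)$. For a branch $b$ of $\cT$, let $b_i$ be its initial segment of length $ih$. The $q$ sets $\{A: b_i\sub A,\ b_{i+1}\not\sub A\}$, $i<q$, are disjoint, so one of them has $\abs{\sigma_{S\cup b}}$-measure at most $\tau$. Pass to a full subtree on which $i$ is constant. Let $R_0$ be one of its paths of length $ih$, and let $\cT'$ consist of the next $h$ levels above $R_0$. Then \eqref{pure} follows from (i), and the claim is proved.

To a triple we attach the number
$$\Psi=\sum_{P\sub A\sub S}\abs{\sigma_S(\{A\})}\cdot\big(\eps m/2-\abs{S\setminus A}\big)^+ .$$
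The claim, applied to $S=P=\emptyset$, gives a pure triple with $S=P$ and a tree of height $q^K$. It has $\Psi>\eps^2m/2$ by (ii). We now perform the following step $K$ times.

Let $(S,P,\cT)$ be pure. For a branch $b$ of $\cT$, let $F^*(b)$ be the union of the sets $F(S\cup R)$ over all paths $R\sub b$. Passing to a full subtree, we may assume that $\abs{F^*(b)}\le k$ for a fixed $k$. Colour a pair $v<v'$ of nodes of the first level, in any linear order, according to whether $v'\in F(S\cup\{v\})$ and whether $v\in F(S\cup\{v'\})$. A homogeneous set on which one of these relations holds has at most $k+1$ elements. So Ramsey's theorem gives $(k+1)d$ nodes on which neither holds. Split them into $k+1$ groups of size $d$. Each $F^*(b)$ misses some group, and we may assume that it is always the same group $J$.

Delete from $\cT$ the nodes in $J\cup\bigcup_{v\in J}F(S\cup\{v\})$, together with all nodes above them, and apply the claim to $S\cup J$ and $P$. We obtain a pure triple with $S'=S\cup J\cup R_0$ and $P'=P\cup R_0$. By construction, the images of $\sigma_{S'}$ on the power sets of $S$, of $S\cup R_0$ and of $S\cup\{v\}$, $v\in J$, are within $\tau$ of $\sigma_S$, $\sigma_{S\cup R_0}$ and $\sigma_{S\cup\{v\}}$ respectively.

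Let $\sigma$ be the restriction of $\sigma_S$ to the sets containing $P$, and $\sigma'$ the restriction of $\sigma_{S'}$ to the sets containing $P'$. Passing through $S\cup R_0$ and using \eqref{pure}, we get $\norm{\pi_S\sigma'-\sigma}\le4\tau$. For $v\in J$ put $\mathcal A_v=\{A\sub S':P\sub A,\ v\notin A\}$. Passing through $S\cup\{v\}$, we get $\norm{\pi_S(\sigma_{S'}|\mathcal A_v)}\le3\tau$. Hence
$$\norm{\sigma_S}-\tau\le\norm{\pi_S\sigma_{S'}}\le3\tau+\norm{\sigma_{S'}}-\abs{\sigma_{S'}}(\mathcal A_v).$$
If $P'\sub A$, then $\abs{S'\setminus A}=\abs{S\setminus A}+\abs{J\setminus A}$. Therefore the new value of $\Psi$ satisfies
$$\Psi'\ge\Psi-2\tau m-\sum_{v\in J}\abs{\sigma_{S'}}(\mathcal A_v)\ge\Psi-2\tau m-d\big(\norm{\sigma_{S'}}-\norm{\sigma_S}+4\tau\big).$$

The norms telescope, so after $K$ steps
$$\Psi\ge m\big(\eps^2/2-3/K-4/K^2\big)>0.$$
Thus $\sigma_S(\{A\})\ne0$ for some $A$ with $\abs{A}>Kd-\eps m/2\ge(1-\eps)m$.
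\end{proof}

Fix an integer $C\ge1$. By a \emph{pair} we mean a zero-dimensional compact space $L$ together with an isomorphism $T$ of $C(L)$ onto $C(B)$ such that $\norm{T},\norm{T^{-1}}\le C$. We have to show that there are no pairs. Given one, put $\mu_x=T^*\delta_x$ for $x\in B$ and $\nu_z=(T^{-1})^*\delta_z$ for $z\in L$. Then
\begin{equation}\label{inverse}
\delta_z=\int\mu_x\,{\rm d}\nu_z(x),\qquad \delta_x=\int\nu_z\,{\rm d}\mu_x(z)
\end{equation}
on Baire sets. We also use the measures
$$\lambda_x=\int\delta_z\otimes\nu_z\,{\rm d}\mu_x(z)\ \text{ on }L\times B,\qquad
\Lambda_z=\int\delta_x\otimes\mu_x\,{\rm d}\nu_z(x)\ \text{ on }B\times L.$$
They have norm at most $C^2$ and depend weak$^*$ continuously on $x$ and $z$. By lower semicontinuity of the variation, the sets
$$O_q=\{z:\norm{\Lambda_z}>q\},\qquad W^k_\gamma=\Big\{z:\abs{\nu_z}(\{x:x_\gamma>1/k\})>\frac1{2C}\Big\}$$
are open in $L$. Here $q$ is rational, $k\ge1$ is an integer and $\gamma<\omega_1$. Since a point of $B$ has fewer than $k$ coordinates above $1/k$,
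\begin{equation}\label{order}
\abs{\{\gamma: z\in W^k_\gamma\}}\le 2C^2k\quad\text{for every }z\in L.
\end{equation}

Let $\cD(L)$ be the set of continuous functions on $L$ with finitely many values, all rational. Let $\cD(B)$ be the vector lattice over $\mathbb Q$ generated by $1$ and the coordinates. Both sets are dense, their elements are given by finite expressions, and the norm of an element can be computed from its expression. We code the pair by a structure $\fA$. Its universe consists of the hereditarily finite sets built over two disjoint sets of atoms, $\omega_1$ and the clopen algebra of $L$. It carries membership, the order of $\omega_1$, the Boolean operations and the relation $\norm{Tf-g}<q$ for $f\in\cD(L)$, $g\in\cD(B)$, $q\in\mathbb Q$.

First-order sentences express that this last relation describes an isomorphism with both norms at most $C$. So a structure that is elementarily equivalent to $\fA$ and has only standard natural numbers codes, in the same way, such an isomorphism of some $C(L')$ onto some $C(B(\Gamma'))$; here $L'$ is the Stone space of its Boolean algebra. For clopen $V$, the relations $V\sub W^k_\gamma$ and $V\sub O_q$ are defined by first-order formulas that do not depend on the pair. Indeed, by compactness each of them is witnessed by finitely many test functions and strict inequalities, and these can be checked with approximations from $\cD(L)$ and $\cD(B)$.

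From now on, a \emph{submodel} is a countable elementary submodel $M$ of a fixed large $H(\chi)$ with $L,T,\fA\in M$. Every function in $C(B)\cap M$ depends only on coordinates in $M$. On each of $L$, $B$ and their products, the continuous functions from $M$ define a metrizable quotient. We denote by $[z]_M$ and $[x]_M$ the fibres of the quotient maps. For a measure $\lambda$, we write $\abs{\lambda}_M$ and $\norm{\lambda}_M$ for the variation and the norm of its image in the quotient, and we identify Borel sets of the quotient with their preimages. Both quantities increase with $M$. The maps $x\mapsto\mu_x$ and $z\mapsto\nu_z$ pass to the quotients, and
\begin{equation}\label{fubini}
\abs{\lambda_x}_M=\int\delta_z\otimes\abs{\nu_z}_M\,{\rm d}\abs{\mu_x}_M(z),\quad
\abs{\Lambda_z}_M=\int\delta_x\otimes\abs{\mu_x}_M\,{\rm d}\abs{\nu_z}_M(x).
\end{equation}

A \emph{chain} is an increasing sequence of submodels with $M_l\in M_{l+1}$. Given a chain, we put $\alpha_l=M_l\cap\omega_1$ and, for $x\in B$,
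$$e(x;l,l')=\sum_{\alpha_l\le\gamma<\alpha_{l'}}\abs{x_\gamma},\qquad r_l(x)=1-\sum_{\gamma<\alpha_l}\abs{x_\gamma}.$$
A \emph{block} is a nonempty finite sequence of distinct countable ordinals, called its \emph{support}, together with finitely many further elements of $\fA$. We read $\exists^*a$ as ``for every countable $D\sub\omega_1$ there is a block $a$ with support disjoint from $D$''. The following fact about submodels is standard.

\begin{lem}\label{copy}
Let $M_0,\dots,M_n$ be a chain and let $\varphi$ be a property with parameters in $M_0$. Then $\exists^*a_0\dots\exists^*a_{n-1}\,\varphi$ holds if and only if $\varphi$ is satisfied by some blocks $a_i\in M_{i+1}$ with supports in $[\alpha_i,\alpha_{i+1})$. For $n=1$, any block that satisfies $\varphi$ and has support disjoint from $\alpha_0$ suffices for the ``if'' part.
\end{lem}

\begin{proof}
In one direction, choose $a_0,a_1,\dots$ successively by elementarity, using $D=\alpha_i\in M_{i+1}$. In the other, argue by reverse induction on $i$. If the statement beginning with $\exists^*a_i$ failed for $a_0,\dots,a_{i-1}$, this would be witnessed by a countable $D\in M_i$. Then $D\sub\alpha_i$, and $a_i$ gives a contradiction.
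\end{proof}

We can now transfer Lemma~\ref{tree} to the ball.

\begin{lem}\label{room}
For every rational $0<\eps<1$ there is $n$ such that the following holds for all sufficiently large $m$. Let $M_0,\dots,M_n$ be a chain, let $M\supseteq M_n$ be a submodel, and let $x\in B$ satisfy
$$m\cdot e(x;i,i+1)\le r_0(x)\ \text{ for } i<n,\qquad \norm{\lambda_x}_M<\norm{\lambda_x}_{M_0}+\eps.$$
Then $\abs{\lambda_x}_M(L\times E)\le2\eps$, where
$$E=\{x'\in B:(1-\eps)m\cdot e(x';i,i+1)>r_0(x')\text{ for all }i<n\}.$$
\end{lem}

\begin{proof}
Take $n$ and the lower bound for $m$ from Lemma~\ref{tree}, applied to $\eps/C^2$, and suppose that the conclusion fails. For finite sets $F\sub\alpha_0$, $F_i\sub[\alpha_i,\alpha_{i+1})$ and an integer $p$, put
$$h_i(x')=\min\Big\{1,\ p\big((1-\eps)m\norm{x'|F_i}-1+\norm{x'|F}\big)^+\Big\}.$$
As these sets and $p$ increase, $h_0\cdots h_{n-1}$ increases to $1_E$. So we can fix them with $\int h_0\cdots h_{n-1}\,{\rm d}\abs{\lambda_x}_M>2\eps$. Choose $u\in C(L\times B)\cap M_0$ with $\abs{u}\le1$ and $\lambda_x(u)>\norm{\lambda_x}_M-\eps$. On the quotient, $\abs{\lambda_x}_M-u\lambda_x$ is a positive measure of mass less than $\eps$. Hence
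$$\lambda_x(uh_0\cdots h_{j-1})>\eps\quad\text{for }0\le j\le n.$$
The left-hand side is a continuous function of $x$ that belongs to $M_j$, so it depends only on $x|\alpha_j$. We can therefore choose finitely supported rational vectors $x^0$ on $\alpha_0$ and $y_i$ on $[\alpha_i,\alpha_{i+1})$, dominated in modulus by $x$, such that the $j$-th inequality holds at the point $x^0+y_0+\dots+y_{j-1}$.

Apply Lemma~\ref{copy} to the blocks formed by $F_i$ and $y_i$. By a recursion of length $\omega_1$ we obtain a full tree of height $n$ whose nodes $v$ carry a finite set $F_v$, the corresponding function $h_v$, and a vector $y_v$ with $m\norm{y_v}\le1-\norm{x^0}$. The above inequalities hold along every branch. The sets $F_v\cup{\rm supp}\,y_v$ are pairwise disjoint and miss $F\cup{\rm supp}\,x^0$. For a set $S$ of at most $m$ nodes, let $x(S)=x^0+\sum_{v\in S}y_v\in B$ and
$$\sigma_S(\{A\})=C^{-2}\lambda_{x(S)}\Big(u\prod_{v\in A}h_v\prod_{v\in S\setminus A}(1-h_v)\Big).$$
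Then $\norm{\sigma_S}\le1$, and condition (ii) of Lemma~\ref{tree} holds. Condition (i) holds because a basic neighbourhood of $x(S)$ involves the supports of only finitely many $y_v$.

We get a set $A$ with $\abs{A}\ge(1-\eps)m$ and a point $x'\in B$ such that $h_v(x')>0$ for all $v\in A$. But then $\sum_{v\in A}\norm{x'|F_v}>1-\norm{x'|F}$, which is impossible in $B$.
\end{proof}

A \emph{box} is a subset of $B$ obtained by restricting finitely many coordinates to open intervals with rational endpoints. Consider an open set $O\sub L$, a box $G$, integers $n,k$ and rationals $\theta,c>0$. We denote by $\Phi(O,\theta,c;G,n,k)$ the statement that $\exists^*a_1\dots\exists^*a_n$, where $a_i=(t_i,y_i,V_i)$ has support $t_i$, such that
\begin{enumerate}[(a)]
\item $y_i$ is a rational vector on $t_i$, and $\sum_i\norm{y_i}\le cn/k$;
\item $V_i$ is a clopen subset of $W^k_\gamma$ for some $\gamma\in t_i$;
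\item there is $f\in\cD(L)$ with $\abs{f}\le1_{O\cap V_1\cap\dots\cap V_n}$ such that $Tf(x)\ge\theta$ whenever $x\in G$ and $x|t_i=y_i$ for all $i$.
\end{enumerate}
For $O=O_q$ this is a first-order statement about $\fA$, because the countable subsets of $\omega_1$ are the bounded ones.

\begin{defn}\label{large}
An open set $O\sub L$ is \emph{large} if there are $x\in B$ with $\norm{x}<1$, rationals $\theta,c>0$, boxes $G_j\ni x$ and integers $n_j,k_j$ such that $n_j\to\infty$, $n_j/k_j\to0$ and $\Phi(O,\theta,c;G_j,n_j,k_j)$ holds for every $j$.
\end{defn}

Given a chain, a \emph{$k$-mark at $l$} is a clopen set $V\in M_{l+1}$ contained in $W^k_\gamma$ for some $\gamma\in[\alpha_l,\alpha_{l+1})$. We shall verify $\Phi$ in the following way.

\begin{lem}\label{verify}
Let $O\in M_l$ be open, let $V_i$ be a $k$-mark at $i$ for $l\le i<l+n$, and let $f\in\cD(L)\cap M_{l+n}$ satisfy $\abs{f}\le 1_{O\cap\bigcap_iV_i}$. If $Tf(x)>\theta$ and $e(x;l,l+n)\le cn/k$, then $\Phi(O,\theta,c;G,n,k)$ holds for some box $G\ni x$ that restricts only coordinates below $\alpha_l$.
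\end{lem}

\begin{proof}
We have $Tf>\theta$ on a box around $x$ that restricts a finite set $F\sub\alpha_{l+n}$. Let $G$ be given by the restrictions on $F\cap\alpha_l$. Let $t_i$ consist of $F\cap[\alpha_i,\alpha_{i+1})$ and the ordinal $\gamma$ of the mark $V_i$. Let $y_i$ be a rational vector close to $x|t_i$ and of no larger norm. Now apply Lemma~\ref{copy}.
\end{proof}

\begin{lem}\label{start}
In every pair, the set $L$ is large.
\end{lem}

\begin{proof}
Take a chain $(M_l)_{l<\omega}$ with union $M$, split $\omega$ into consecutive intervals $I_j$ of length $j\ge1$, and put $k_j=4^jj$. Let $x$ have the value $2/k_j$ at the coordinate $\alpha_l$ for $l\in I_j$, and vanish elsewhere. Then $\norm{x}=2/3$.

By \eqref{inverse}, $\int\nu_z([x]_M)\,{\rm d}\mu_x(z)=1$. Since $\nu_z([x]_{M_l})\to\nu_z([x]_M)$, there are $l_0$, a rational $\theta>0$ and a set $Z$ with $\abs{\mu_x}_M(Z)>2\theta$ such that
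$$\abs{\nu_z([x]_{M_l})}>\frac{1}{2C}\quad\text{for }z\in Z,\ l\ge l_0.$$
For $l\ge l_0$ in $I_j$, the fibre $[x]_{M_{l+1}}$ lies in $\{x':x'_{\alpha_l}>1/k_j\}$. So each $z\in Z$ belongs to $W^{k_j}_{\alpha_l}$, and this is witnessed by a test function from $M_{l+1}$. Hence $Z$ is covered by the clopen subsets of $W^{k_j}_{\alpha_l}$ that belong to $M_{l+1}$. Taking finite unions, we find $k_j$-marks $V_l$ with $\abs{\mu_x}_M(\bigcap_{l\ge l_0}V_l)>2\theta$.

Choose $f\in\cD(L)\cap M$ with $\abs f\le1$ and $\mu_x(f)>\norm{\mu_x}_M-\theta$. Then $\mu_x(f\prod_{l\in I_j}1_{V_l})>\theta$ for large $j$, and Lemma~\ref{verify} applies with $c=2$.
\end{proof}

\begin{defn}\label{route}
A \emph{route} consists of a chain $(M_l)_{l<\omega}$, a point $z\in L$, disjoint finite intervals $I_j\sub\omega$ and integers $k_j$ with $\abs{I_j}\to\infty$ and $\abs{I_j}/k_j\to0$, and a $k_j$-mark $V_l\ni z$ at each $l\in I_j$.
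\end{defn}

Given a route, we write $M=\bigcup_lM_l$, and $B_M$ for the set of points of $B$ supported in $M$. For $x\in B$ and an interval $I=[l,l')\sub I_j$, put $s_I(x)=k_j\,e(x;l,l')/\abs{I}$. Define
$$s(x)=\liminf_{\min I\to\infty,\ \abs I\to\infty}s_I(x),\qquad r(x)=\lim_l r_l(x),\qquad a(x)=\mu_x([z]_M).$$
These numbers depend only on the coordinates of $x$ in $M$. One may think of $r(x)$ as the room left at $x$, and of $s(x)$ as the normalized price of a mark.

\begin{lem}\label{findroute}
If $O_q$ is large, then there are a route with $\norm{\Lambda_z}_M>q$ and a point $x\in B_M$ such that $a(x)\neq0$, $r(x)>0$ and $s(x)<\infty$.
\end{lem}

\begin{proof}
Let $x^0,\theta,c,G_j,n_j,k_j$ witness that $O_q$ is large. We may assume that $\theta<1$ and $\sum_jcn_j/k_j<1-\norm{x^0}$. Take a chain $(M_\xi)_{\xi<\omega^2}$ with union $M^*$ and with all these data in $M_0$. Split each of the copies of $\omega$ in $\omega^2$ into finite intervals, so that these intervals can be listed as $I_j$, $j<\omega$, with $\abs{I_j}=n_j$. By Lemma~\ref{copy} we can choose, along each $I_j$, blocks satisfying (a)--(c), with a function $f_j$ from the submodel at the end of $I_j$. Let $U_j\sub O_q$ be the support of $f_j$, and let $x^+$ be the sum of $x^0$ and all the chosen vectors. Then $\norm{x^+}<1$ and $\abs{\mu_{x^+}}_{M^*}(U_j)\ge\theta$ for every $j$.

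Put $Y=\{(z,x):\mu_x([z]_{M^*})\ne0\}$, a Borel set in the quotient. By \eqref{inverse}, its section at any $z$ has $\abs{\nu_z}_{M^*}$-measure at least $1/C$. So, by \eqref{fubini},
$$\abs{\lambda_{x^+}}_{M^*}\big(Y\cap(U_j\times B)\big)\ge\theta/C.$$
Let $n$ be given by Lemma~\ref{room} for $\eps=\theta/(4C)$. We ignore finitely many copies of $\omega$, so that $\norm{\lambda_{x^+}}_{M^*}<\norm{\lambda_{x^+}}_{M_\xi}+\eps$ for the remaining $\xi$. For large $j$, apply that lemma to $x^+$, to $n$ consecutive subintervals of $I_j$ of length $\lfloor n_j/n\rfloor$, and to $m=\lfloor(1-\norm{x^+})k_j/(cn_j)\rfloor$. For $x$ outside the resulting set $E$, one of these subintervals $I$ has $s_I(x)\le c'$, where $c'$ does not depend on $j$. Hence the set $Y_j$ of those $(z,x)\in Y$ for which $z\in U_j$ and such a subinterval exists has measure at least $\theta/(2C)$.

Taking upper limits of sets twice, we find $(z,x)$ with the following property: infinitely many copies of $\omega$ contain infinitely many $I_j$ with $(z,x)\in Y_j$. Choose one of these copies, late enough that the union $M$ of its submodels satisfies $\mu_x([z]_M)\ne0$. Its intervals $I_j$ with $(z,x)\in Y_j$ define a route, for which $a(x)\neq0$ and $s(x)\le c'$. For such $j$, the inclusion $U_j\sub O_q$ is witnessed by finitely many test functions, which can be found in $M$. So $\norm{\Lambda_z}_M>q$.

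It remains to see that $r(x)>0$; then we replace $x$ by its restriction to $M$. A later copy of $\omega$ provides a mark containing $[z]_{M^*}$, so $\abs{\mu_x}(W^k_\gamma)>0$ for some $k$ and some $\gamma\notin M$. If $r(x)=0$, then $x$ is supported in $M$, and by lower semicontinuity $\abs{\mu_{x'}}(W^k_\gamma)>0$ for a finitely supported rational $x'\in M$. By \eqref{order}, only countably many $\gamma$ satisfy this inequality, so all of them belong to $M$. This is a contradiction.
\end{proof}

Fix a route, a point $x\in B_M$, a rational $\eps>0$ and $0<\rho\le r(x)$. Let $N\in M_l$ be a clopen neighbourhood of $z$. We say that $(N,l)$ is \emph{$(\eps,\rho)$-stable for $x$} if for every $l'>l$ and every clopen neighbourhood $N'\in M_{l'}$ of $z$ there is a finite set $F$ such that
$$\abs{\mu_{x+y}(f)}\le\eps$$
whenever $y$ is supported in $[\alpha_l,\alpha_{l'})\setminus F$, $\norm y\le\rho$, $f\in C(L)\cap M_{l'}$ and $\abs f\le1_{N\setminus N'}$. Stability is preserved when $N$ is decreased and $l$ is increased.

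\begin{lem}\label{stable}
If $r(x)>0$ and $K>C/\eps$ is an integer, then some $(N,l)$ is $(\eps,r(x)/K)$-stable for $x$.
\end{lem}

\begin{proof}
Otherwise there are $l_0<\dots<l_K$ and clopen sets $N_0\supseteq\dots\supseteq N_K$ with the following property. For each $i<K$ there are a vector $y_i$ of norm at most $r(x)/K$, supported in $[\alpha_{l_i},\alpha_{l_{i+1}})$ and off any prescribed finite set, and a function $f_i\in M_{l_{i+1}}$, such that $\abs{f_i}\le1_{N_i\setminus N_{i+1}}$ and $Tf_i(x+y_i)>\eps$. This inequality persists at all points that agree with $x+y_i$ on some finite set $F_i\sub\alpha_{l_{i+1}}$.

Choose $y_i$, $f_i$ and $F_i$ in the order $i=K-1,\dots,0$, so that $y_i$ vanishes on $F_{i'}$ for $i'>i$. For $i'<i$ this is automatic. The point $x+\sum_iy_i$ lies in $B$, and $T(\sum_if_i)$ exceeds $K\eps>C$ there. As $\norm{\sum_if_i}\le1$, this is impossible.
\end{proof}

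The next lemma produces a large set, at the cost of changing the pair.

\begin{lem}\label{change}
Suppose that $s(x)<\infty$, that $(N,l_0)$ is $(\eps,\rho)$-stable for $x$, and that $r_{l_0}(x)-r(x)\le\rho/8$. If
$$\abs{\mu_{x+y}}(N\cap O_q)>2\eps$$
for some $y$ that vanishes below $\alpha_{l_0}$ and has $\norm y\le\rho/4$, then $O_q$ is large in some pair.
\end{lem}

\begin{proof}
Fix a rational $c>s(x)$. We construct integers $l_0<l_1<\cdots$, finite real sequences $b^0,b^1,\dots$, each extending the previous one, and finite sets $\Sigma_0\sub\Sigma_1\sub\cdots$ of $\mathcal L(Q)$-formulas. The formulas of $\Sigma_j$ have parameters in $\fA\cap M_{l_j}$. Their free variables stand for a function $f\in\cD(L)$ and for the entries of a sequence $t$ of distinct ordinals, as long as $b^j$. We require the following.
\begin{enumerate}[(i)]
\item $\Sigma_j$ is satisfied in $\fA$ by some $(t,f)$ with $t$ disjoint from $\alpha_{l_j}$.
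\item $\Sigma_j$ says that $\abs f\le1_{N\cap O_q}$, that $Tf\ge2\eps+\eps'$ on a box $G_0(t)$, and that $\Phi(O_q,\eps,c;G_i(t),n_i,k_i')$ holds for $1\le i\le j$. Here $\eps'>0$ is a fixed rational, $n_i\ge i$ and $n_i/k_i'\le1/i$.
\item The box $G_i(t)$ restricts some fixed coordinates below $\alpha_{l_i}$ to intervals around the values of $x$, and some entries of $t$ to intervals around the corresponding entries of $b^i$.
\item $\norm{b^j}\le3\rho/8+e(x;l_0,l_j)$.
\end{enumerate}

To begin, choose $f\in\cD(L)$ and $\eps'$ with $\abs f\le1_{N\cap O_q}$ and $Tf\ge2\eps+\eps'$ on a box around $x+y$. Let $t$ be a nonempty sequence of ordinals not below $\alpha_{l_0}$ that includes all such coordinates restricted by this box, and put $b^0=(x+y)|t$.

Suppose that stage $j$ is complete. Choose an interval $I=[l,l')$ inside one of the intervals of the route, with associated integer $k$, such that
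$$l>l_j+1,\qquad \abs I\ge j+1,\qquad \abs I/k\le1/(j+1),\qquad s_I(x)\le c.$$
Put $N'=\bigcap_{i\in I}V_i$, and let $F$ be given by stability for $l'$ and $N'$. By (i) and Lemma~\ref{copy}, $\exists^*(t,f)$ satisfying $\Sigma_j$. So there is such a $(t,f)\in M_l$ with $t$ contained in $[\alpha_{l-1},\alpha_l)\setminus F$. Let $x'$ be obtained from $x$ by changing its values on $t$ to $b^j$. Then $\norm{x'-x}\le\rho$ and $x'\in G_0(t)$. Stability gives $\abs{\mu_{x'}(f1_{N\setminus N'})}\le\eps$, so $T(f1_{N'})(x')>\eps$. By Lemma~\ref{verify}, $\Phi(O_q,\eps,c;G,\abs I,k)$ holds for a box $G\ni x'$ that restricts only coordinates below $\alpha_l$.

Put $l_{j+1}=l-1$. Append to $t$ the other coordinates in $[\alpha_{l-1},\alpha_l)$ that are restricted by $G$, and append the values of $x$ at them to $b^j$. With $G_{j+1}(t)=G$, conditions (i)--(iv) hold at stage $j+1$.

At each stage we also treat one formula $\varphi(v,t,f)$, by adding whichever of $\neg(\exists v\in\omega)\,\varphi$ and the instances $\varphi(n,t,f)$ is the first to be true of the current $(t,f)$. By bookkeeping, every formula with parameters in $\fA\cap M$ is treated once its parameters and variables are available. Regard the parameters, $f$ and the entries of $t$ as constants. Then $\bigcup_j\Sigma_j$ generates a theory to which Theorem~\ref{keisler} applies.

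The resulting structure codes an isomorphism of some $C(L')$ onto $C(B(\Gamma'))$, with the same bound $C$. The linear order $\Gamma'$ is uncountable and each of its elements has countably many predecessors. Thus $\abs{\Gamma'}=\aleph_1$, so we have a pair. Moreover the countable subsets of $\Gamma'$ are the bounded ones, so the statements $\Phi$ keep their meaning. The entries of $t$ are distinct, and by (i) they differ from the constants for ordinals in $M$. Consider the vector that equals $x$ on the latter constants, equals $\bigcup_jb^j$ on $t$, and vanishes elsewhere. Its norm is at most $1-r(x)+\rho/2<1$, and by (iii) it belongs to all the boxes $G_i(t)$. Hence $O_q$ is large in the new pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainomega}]
Suppose that there is a pair. By \eqref{inverse} we have $\Lambda_z(B\times L)=1$, so $O_0=L$, and this set is large by Lemma~\ref{start}. For $q\ge C^2$ the set $O_q$ is empty, so it is not large. We can therefore fix a rational $q$ such that $O_q$ is large in some pair, while $O_{q+1/10}$ is large in none. We work in a pair in which $O_q$ is large, with the route and the point $x^1\in B_M$ given by Lemma~\ref{findroute}.

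Choose a rational $0<\theta<1/(20C)$ with $\abs{a(x^1)}\ge2\theta$. Put $\eps=\theta/20$ and fix an integer $K>C/\eps$. Let
$$X=\{x\in B_M: r(x)>0,\ \abs{a(x)}\ge2\theta\},$$
and define a measure on $B_M$ by
$$\fm(E)=\abs{\Lambda_z}_M(E\times[z]_M)=\int_E\abs{a}\,{\rm d}\abs{\nu_z}_M .$$
For a clopen neighbourhood $N\in M_{l_0}$ of $z$, let $X'$ be the set of those $x\in X$ such that $(N,l_0)$ is $(\eps,r(x)/K)$-stable for $x$ and $\abs{\mu_x}_M(N\setminus[z]_M)<\theta$. By Lemma~\ref{stable}, the sets $X'$ increase to $X$ as $N$ decreases to $[z]_M$ and $l_0\to\infty$. So we can fix $N$ and $l_0$ such that
\begin{equation}\label{choice}
x^1\in X',\quad \fm^*(X')>\fm(X)-\tfrac1{10},\quad \abs{\Lambda_z}_M\big(B\times(N\setminus[z]_M)\big)<\tfrac1{10},
\end{equation}
where $\fm^*$ is the outer measure.

Consider a $k$-mark $V_l$ of the route with $l\ge l_0$. Approximate $T1_{N\cap V_l}$ within $\theta/8$ by an element of $\cD(B)\cap M_{l+1}$. We write it as $\psi(x|R,x|t)$, where $R\sub\alpha_l$ and $t\sub[\alpha_l,\alpha_{l+1})$ are finite, $t$ contains the ordinal of the mark, and $\psi$ is a Lipschitz function of finitely many real variables. Call a block $(t',V')$ a \emph{copy} of this mark if $V'$ is a clopen subset of $W^k_\gamma$ for some $\gamma\in t'$ and
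\begin{equation}\label{pattern}
\abs{T1_{N\cap V'}(x)-\psi(x|R,x|t')}\le\theta/8\quad\text{for all }x\in B.
\end{equation}
By Lemma~\ref{copy} there are copies outside any countable set. Evaluating \eqref{pattern} at $x|R$ for infinitely many disjoint copies and using \eqref{order}, we get
\begin{equation}\label{zero}
\abs{\psi(x|R,0)}\le\theta/8\quad\text{for all }x\in B.
\end{equation}
For $x\in X'$ we have $\abs{\mu_x(N\cap V_l)}\ge\theta$, and so
\begin{equation}\label{active}
\abs{\psi(x|R,x|t)}\ge7\theta/8,\qquad\norm{x|t}\le e(x;l,l+1).
\end{equation}

\medskip
\noindent{\sc Claim A.} The number $\beta_0=\sup_{x\in X'}r(x)/s(x)$ is positive and finite.
\medskip

It is positive because $x^1\in X'$. Let $x\in X'$, let $V_l$ be as above, and let $p$ be an integer with $p\cdot e(x;l,l+1)\le r(x)$. Take $p$ copies with pairwise disjoint supports outside $R$. The point that equals $x$ on $R$, equals $x|t$ on each of these supports and vanishes elsewhere lies in $B$. At this point, the $p$ functions $T1_{N\cap V'}$ have the same sign and modulus at least $3\theta/4$. By \eqref{order}, $3p\theta/4\le2C^3k$. It follows that $r(x)\le(4C^3/\theta)\,k\,e(x;l,l+1)$, and hence $r(x)\le(4C^3/\theta)\,s(x)$. This proves Claim A, and also shows that $s>0$ on $X'$.
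\medskip

Put $\beta_1=(1-1/(4K))\beta_0$. Choose $x^2\in X'$ with $r(x^2)/s(x^2)>\beta_1$, and then a mark $V_{l_1}$, $l_1\ge l_0$, so late that
$$r(x^2)-e(x^2;l_1,l_1+1)>\beta_1s(x^2).$$
From now on $\psi$, $R$ and the copies refer to this mark. Define the lower semicontinuous function
$$w(x)=\min\{\norm y:\abs{\psi(x|R,y)}\ge3\theta/4\}\in[0,\infty],$$
and let $\beta$ be the supremum of $(r(x)-w(x))/s(x)$ over the points $x\in X'$ with $w(x)\le r(x)$. By \eqref{active} applied to $x^2$, we have $\beta_1<\beta\le\beta_0$.

Let $\eta=\theta/(4\kappa)$, where $\kappa$ is a Lipschitz constant of $\psi$ for the $\ell_1$-norm. By \eqref{zero}, $w>\eta$ everywhere. Fix $x\in X'$ such that
$$\frac{r(x)-w(x)}{s(x)}>\max\Big\{\beta_1,\frac{\beta}{1+\eta}\Big\},$$
and put $\rho=r(x)/K$. Since $r(x)/s(x)\le\beta_0$, we have $w(x)<\rho/4$. Shortening a vector that realizes $w(x)$, we get $y$ with $\norm y=w(x)-\eta$ and $\abs{\psi(x|R,y)}\ge\theta/2$. As $r(x)-w(x)\le1$, there is a number $\beta'$ with
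\begin{equation}\label{gain}
\beta<\beta'<\frac{r(x)-\norm y}{s(x)} .
\end{equation}
We shall show that this gain passes to some point of $X'$.

Fix $l_2\ge l_1$ with $r_{l_2}(x)-r(x)\le\rho/8$ and $\norm{\Lambda_z}_{M_{l_2}}>q$. Take copies $(t_i,V'_i)\in M_{l_2+1}$, $i<\omega$, with pairwise disjoint supports in $[\alpha_{l_2},\alpha_{l_2+1})$. Put $g_i=T1_{N\cap V_i'}$, and let $x_i$ be the sum of $x$ and the vector $y$ placed on $t_i$. Since $x|t_i\to0$, we may assume by \eqref{pattern} that $\abs{g_i(x_i)}>\theta/4$ for all $i$. By Lemma~\ref{change} and the choice of $q$,
\begin{equation}\label{avoid}
\abs{\mu_{x_i}}(N\cap O_{q+1/10})\le2\eps .
\end{equation}

\medskip
\noindent{\sc Claim B.} For every $h>l_2$ there are $l\ge h$ and a finite family $\mathcal I$ of subintervals of intervals of the route, each with minimum and length at least $h$, such that the set
$$E_h=\Big\{x':\beta'\min_{I\in\mathcal I}s_I(x')+w(x')\le r_l(x')\Big\}$$
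satisfies $\abs{\Lambda_z}_M(E_h\times N)\ge7/10$.
\medskip

Let us first see that this finishes the proof. Let $E$ be the set of points that belong to infinitely many $E_h$. Every $x'\in E$ satisfies
$$\beta's(x')+w(x')\le r(x'),$$
and in particular $r(x')>0$. By Claim B and \eqref{choice}, $\fm(E)>6/10$. Since $\fm(\{\abs a<2\theta\})\le2\theta C<1/10$, we have $\fm(E\cap X)>1/2$. By \eqref{choice} again, $E$ meets $X'$. This contradicts $\beta'>\beta$.

To prove Claim B, use \eqref{gain} to fix $s'>s(x)$ and a rational $0<\eps_1<\eps/(20C)$ with $\beta's'<(1-\eps_1)(r(x)-\norm y)$. Let $n$ be given by Lemma~\ref{room} for $\eps_1$. There are arbitrarily late and long intervals $[l,l')$ that split into $n$ equal subintervals $I$, all with $s_I(x)\le s'$. Indeed, take intervals along which the lower limit $s(x)$ is attained, and trim their lengths to multiples of $n$. The $n$ values $s_I(x)$ are each at least $s(x)-o(1)$ and their average tends to $s(x)$, so they all tend to $s(x)$.

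For such an interval, with $l\ge h$, with $\abs I\ge h$ and with associated integer $k$, put
$$m=\Big\lfloor\frac{(r(x)-\norm y)\,k}{s'\abs I}\Big\rfloor.$$
If the interval is late enough, then $m$ is large enough for Lemma~\ref{room}, and $(1-\eps_1)m\ge\beta'k/\abs I$. Take more than $C^2/\eps_1$ disjoint intervals of this kind. For each $i$, one of them satisfies $\norm{\lambda_{x_i}}_{M_{l'}}<\norm{\lambda_{x_i}}_{M_l}+\eps_1$. Passing to a subsequence, we may assume that it is the same interval $[l,l')$ for all $i$. Let $\mathcal I$ be the family of its $n$ subintervals, and put $M'=M_{l'}$ and
$$D=\Big\{x':\beta'\min_{I\in\mathcal I}s_I(x')\le r_l(x')\Big\}.$$
As $r_l(x_i)\ge r(x)-\norm y$, Lemma~\ref{room} gives $\abs{\lambda_{x_i}}_{M'}(L\times(B\setminus D))\le2\eps_1$. By \eqref{fubini}, the points $z'$ with $\abs{\nu_{z'}}_{M'}(B\setminus D)>1/(10C)$ form a set of $\abs{\mu_{x_i}}_{M'}$-measure at most $\eps$.

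Let $N'\in M'$ be a clopen neighbourhood of $z$. For all large $i$, stability gives
$$\abs{\mu_{x_i}(N\cap V'_i\cap N')}>\theta/4-\eps=4\eps.$$
Compare this with the preceding estimate and with \eqref{avoid}. Along a further subsequence, we find points $z_i\in N\cap V'_i$ that converge to $z$ in the quotient defined by $M'$ and satisfy
$$\norm{\Lambda_{z_i}}_{M'}\le q+\frac1{10},\qquad\abs{\nu_{z_i}}_{M'}(B\setminus D)\le\frac1{10C}.$$

Here is the essential use of zero-dimensionality: since $z_i\in N\cap V_i'$, we have $\nu_{z_i}(g_i)=1$ exactly. Put $A_i=\{x'\in D:\abs{g_i(x')}\ge\theta\}$. As $\abs{g_i(x')}\le\abs{\mu_{x'}}_{M'}(N)\le C$, we obtain from \eqref{fubini}
$$\abs{\Lambda_{z_i}}_{M'}(A_i\times N)\ge\int_{A_i}\abs{g_i}\,{\rm d}\abs{\nu_{z_i}}_{M'}\ge1-\theta C-\frac1{10}>\frac8{10}.$$

We check that every cluster point $x'$, in the quotient, of a sequence $x_i'\in A_i$ belongs to $E_h$. We may assume that $x_i'\to x'$ and that the finite sequences $x'_i|t_i$ converge to some $y'$. By \eqref{pattern}, $\abs{\psi(x'|R,y')}\ge7\theta/8$, so $\norm{y'}\ge w(x')$. The supports $t_i$ are pairwise disjoint and lie below $\alpha_l$, so
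$$\limsup_ir_l(x_i')\le r_l(x')-\norm{y'}.$$
Since the functions $s_I$ are lower semicontinuous, $x'\in E_h$.

Finally, let $\Lambda$ be a weak$^*$ cluster point of the measures $\abs{\Lambda_{z_i}}_{M'}$ on the metrizable quotient. The set $E_h$ is closed, so the last paragraph gives $\Lambda(E_h\times N)\ge8/10$. Since $z_i\to z$ in the quotient, we have $\Lambda\ge\abs{\Lambda_z}_{M'}$. The difference has mass less than $1/10$, because $\norm\Lambda\le q+1/10$ and $\norm{\Lambda_z}_{M'}>q$. Therefore
$$\abs{\Lambda_z}_M(E_h\times N)\ge\abs{\Lambda_z}_{M'}(E_h\times N)\ge7/10,$$
which proves Claim B.
\end{proof}

To deduce Theorem~\ref{main}, suppose that $\Gamma$ is uncountable and that $C(B(\Gamma))$ is isomorphic to $C(L)$ with $L$ zero-dimensional. Code the isomorphism by a structure as above, using any well-order of $\Gamma$, and take an elementary substructure of size $\aleph_1$ that contains $\aleph_1$ elements of $\Gamma$. It codes an isomorphism of some $C(L')$, with $L'$ zero-dimensional, onto $C(B(\omega_1))$. This contradicts Theorem~\ref{mainomega}.

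\section{Concluding remarks}

Theorem~\ref{main} depends only on the topology of the ball. For uncountable $\Gamma$ it therefore applies to the ball of $\ell_p(\Gamma)$ in the weak topology, $1<p<\infty$, and to the ball of $\ell_1(\Gamma)=c_0(\Gamma)^*$ in the weak$^*$ topology. By the homeomorphisms found in \cite{Av26}, it also applies to the positive part of $B(\Gamma)$ and to the product of $B(\Gamma)$ with the Hilbert cube.

Lemma~\ref{tree} alone yields a strengthening of the theorem of Avil\'es and Marciszewski \cite[Theorem 1.2]{AM15}, which is the case $a=b$ of the next result. Linear extension remains impossible even if the values of the function are to be preserved only on an arbitrarily small ball.

\begin{thm}
Let $\Gamma$ be uncountable and let $0<a\le b<1$. There is no bounded linear operator $U:C(bB(\Gamma))\to C(B(\Gamma))$ such that $Uf=f$ on $aB(\Gamma)$ for every $f$.
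\end{thm}

\begin{proof}
Given such a $U$, take $0<\eps<1/\norm U$ with $(1-\eps)^2>b$. Let $n$ and $m\ge n/a$ be as in Lemma~\ref{tree}, and identify the nodes of a full tree of height $n$ with distinct elements of $\Gamma$. Let $h_v$ be a continuous $[0,1]$-valued function of the coordinate $x_v$ that equals $1$ at $1/m$ and vanishes for $x_v\le(1-\eps)/m$. The measures
$$\sigma_S(\{A\})=\norm U^{-1}\,U\Big(\prod_{v\in A}h_v\prod_{v\in S\setminus A}(1-h_v)\Big)(1_S/m)$$
satisfy the hypotheses of the lemma. So at least $(1-\eps)m$ of the functions $h_v$ are positive at a single point of $bB(\Gamma)$. That point has norm at least $(1-\eps)^2>b$, a contradiction.
\end{proof}

The proof of Theorem~\ref{mainomega} uses throughout that the norm defining $B(\Gamma)$ is additive on disjointly supported vectors. We do not know whether the conclusion of Theorem~\ref{main} holds for the unit ball of every nonseparable uniformly convex Banach space.

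\begin{thebibliography}{99}

\bibitem{AA02} S.A. Argyros, A.D. Arvanitakis, \emph{A characterization of regular averaging operators and its consequences}, Studia Math. 151 (2002), 207--226.

\bibitem{Av07} A. Avil\'es, \emph{The unit ball of the Hilbert space in its weak topology}, Proc. Amer. Math. Soc. 135 (2007), 833--836.

\bibitem{Av26} A. Avil\'es, \emph{Homeomorphism between close relatives of Hilbertian balls}, arXiv:2607.01924.

\bibitem{AK10} A. Avil\'es, O.F.K. Kalenda, \emph{Compactness in Banach space theory -- selected problems}, RACSAM 104 (2010), 337--352.

\bibitem{AK13} A. Avil\'es, P. Koszmider, \emph{A continuous image of a Radon--Nikod\'ym compact space which is not Radon--Nikod\'ym}, Duke Math. J. 162 (2013), 2285--2299.

\bibitem{AM15} A. Avil\'es, W. Marciszewski, \emph{Extension operators on balls and on spaces of finite sets}, Studia Math. 227 (2015), 165--182; arXiv:1502.01875.

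\bibitem{APR18} A. Avil\'es, G. Plebanek, J.D. Rodr\'iguez Abell\'an, \emph{Chain conditions in free Banach lattices}, J. Math. Anal. Appl. 465 (2018), 1223--1229.

\bibitem{Ka85} M. Kaufmann, \emph{The quantifier ``there exist uncountably many'' and some of its relatives}, in: Model-Theoretic Logics (J. Barwise, S. Feferman, eds.), Springer, 1985, 123--176.

\bibitem{Ke70} H.J. Keisler, \emph{Logic with the quantifier ``there exist uncountably many''}, Ann. Math. Logic 1 (1970), 1--93.

\bibitem{Ko04} P. Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem{Mi66} A.A. Miljutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum} (in Russian), Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. 2 (1966), 150--156.

\bibitem{Pl04} G. Plebanek, \emph{A construction of a Banach space $C(K)$ with few operators}, Topology Appl. 143 (2004), 217--239.

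\bibitem{Pl15} G. Plebanek, \emph{On isomorphisms of Banach spaces of continuous functions}, Israel J. Math. 209 (2015), 1--13.

\bibitem{Pl20} G. Plebanek, \emph{Musing on Kunen's compact $L$-space}, arXiv:2012.01849.

\bibitem{Tk83} M.G. Tkachenko, \emph{On the Souslin property in free topological groups over compact Hausdorff spaces} (in Russian), Mat. Zametki 34 (1983), 601--607.

\end{thebibliography}

\end{document}
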